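\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Semistable limit laws for polynomial interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that semistable limit laws occur for real polynomials all of whose periodic orbits are repelling. For every $\ell>2$, in particular for $\ell=4$, and for a dense set of indices $\beta\in(1,2)$, we find a map $1-a|x|^\ell$ with a mixing absolutely continuous invariant probability for which all H\"older observables outside a hyperplane obey a semistable, non-stable limit law of index $\beta$. Correlations decay at the sharp rate $n^{1-\beta}$. For a dense set of $\beta\in(0,1)$ we obtain an infinite invariant measure and a semistable Darling--Kac law. The log-periodicity comes from a renormalisation scheme, whose exponential convergence we prove by real methods.
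\end{abstract}

\section{Introduction and main results}

\subsection{The problem and statement of the main results}

This paper concerns the unimodal maps
\begin{equation}\label{eq-f}
f(x)=1-a|x|^\ell,\qquad x\in[-1,1],\quad a\in(0,2],
\end{equation}
which are polynomials when $\ell$ is an even integer. For an observable $v$ we write $v_n=\sum_{j=0}^{n-1}v\circ f^j$. Three kinds of limit theorem for H\"older observables of interval maps with an absolutely continuous invariant probability form the background.
\begin{itemize}
\item[a)] For smooth maps with non-flat critical points, the known limit is Gaussian. This is due to Keller and Nowicki~\cite{KN92} and Young~\cite{Y92} under the Collet--Eckmann condition, and to Bruin, Luzzatto and van Strien~\cite{BLS} under weaker growth conditions. Rivera-Letelier and Shen~\cite{RLS} need only that the derivatives along the critical orbits tend to infinity, and they show that mixing is then faster than any polynomial.
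\item[b)] Stable laws of index $\beta\in(1,2)$ hold for maps with an indifferent fixed point of the form $x+x^{1+1/\beta}$; see Gou\"ezel~\cite{G04} and Zweim\"uller~\cite{Z03}. These maps are not $C^2$.
\item[c)] Coates, Holland and Terhesiu~\cite{CHT} multiply the term $x^{1+1/\beta}$ by a log-periodic function. For a differentiable choice of this function, the resulting wobbly map satisfies a semistable law. In infinite measure, Kevei and Terhesiu~\cite{KT} prove a semistable Darling--Kac theorem. Their examples include countably piecewise linear models of Fibonacci maps, for which see also~\cite{BT}.
\end{itemize}
In c), the log-periodicity is written into the definition of the map. We ask whether such laws, or indeed any non-Gaussian law, can arise for a map as regular as a polynomial. The answer is yes, already for $1-ax^4$.

In the statements below, the initial point has an arbitrary law that is absolutely continuous with respect to Lebesgue measure. Semistable L\'evy processes $Z$ and their inverses $Z^{\leftarrow}$ are recalled in Section~\ref{sec-back}.

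\begin{thm}\label{thm-main}
Let $\ell>2$ and let $I\subset(1,2)$ be a nonempty open interval. There are $a\in(0,2)$, $\beta\in I$ and $c>1$ such that the following holds for the map~\eqref{eq-f}.

All periodic orbits of $f$ are repelling, and $f$ has a mixing invariant probability $\mu$ equivalent to Lebesgue measure on $[1-a,1]$. There are an invariant probability $\nu\ne\mu$ on the $\omega$-limit set of $0$, and a centred semistable L\'evy process $Z$ of index $\beta$ and parameter $c$ which is \emph{not stable}, with the properties below. Here $v$ is any H\"older observable and $\kappa(v)=\int v\,d\nu-\int v\,d\mu$.
\begin{itemize}
\item[i)] The L\'evy--Prokhorov distance between the laws of $n^{-1/\beta}(v_n-n\int v\,d\mu)$ and $\kappa(v)n^{-1/\beta}Z(n)$ tends to $0$. In particular, for $t>0$ and $n_k=\lfloor tc^k\rfloor$,
\[
\frac{v_{n_k}-n_k\int v\,d\mu}{c^{k/\beta}}\to^d\kappa(v)Z(t)\quad\text{as }k\to\infty.
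\]
\item[ii)] If $\kappa(v)\neq0$, then no centring and scaling of $v_n$ has a nondegenerate limit law along the full sequence.
\item[iii)] For bounded measurable $w$ we have $\int v\cdot w\circ f^n\,d\mu-\int v\,d\mu\int w\,d\mu=O(n^{1-\beta})$. If $\kappa(v)\ne0$, then $\mathrm{Var}_\mu(v_n)\approx n^{3-\beta}$, so this rate cannot be improved.
\end{itemize}
\end{thm}

Since $\nu\neq\mu$, the condition $\kappa(v)\ne0$ holds outside a closed hyperplane, and it holds for some monomial $x^j$. It also holds for every nonzero $v\ge0$ supported in $\{\frac14\le|x|\le\frac12\}$. To our knowledge, Theorem~\ref{thm-main} is the first non-Gaussian limit theorem for H\"older observables of a polynomial interval map with an absolutely continuous invariant probability.

\begin{thm}\label{thm-inf}
Let $\ell>2$ and let $I\subset(0,1)$ be a nonempty open interval. There are $a\in(0,2)$, $\beta\in I$ and $c>1$ such that all periodic orbits of $f$ are repelling, and $f$ has a conservative, ergodic, infinite and $\sigma$-finite invariant measure $\mu$ equivalent to Lebesgue measure on $[1-a,1]$. There is a semistable, non-stable subordinator $Z$ of index $\beta$ and parameter $c$ such that, for $v\in L^1(\mu)$, $t>0$ and $n_k=\lfloor tc^{k/\beta}\rfloor$,
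\[
c^{-k}v_{n_k}\to^d Z^{\leftarrow}(t)\int v\,d\mu\quad\text{as }k\to\infty.
\]
\end{thm}

\begin{rmk}
The hypothesis $\ell>2$ is the condition for the matrix of $\sA$ in~\eqref{eq-model} to have spectral radius less than $1$. For $\ell\le2$, decay of geometry~\cite{L94,Sh} rules out the self-similarity that we use, and we make no claim about limit laws in that case. We also do not claim that every index occurs for a given $\ell$.
\end{rmk}

\subsection{Method of proof and the dynamical ingredient}

Both theorems follow from the construction of a Young tower with asymptotically log-periodic tails.

\begin{thm}\label{thm-tower}
Let $\ell>2$ and let $I\subset(0,\infty)$ be a nonempty open interval. There are $a\in(1,2)$, $\beta\in I$, $\Lambda>1$ and a return time $R$ on $X=(0,a^{-1/\ell})$ such that $\Phi=|f^R|:X\to X$ is a full branch Gibbs--Markov map. Its absolutely continuous invariant probability $\mu_X$ satisfies $\mu_X(R>t)\approx t^{-\beta}$ for $t\geq1$. There is a \emph{non-constant} function $\cM$ with $\cM(\Lambda t)=\cM(t)$ such that
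\[
\lim_{k\to\infty}(t\Lambda^k)^\beta\mu_X(R>t\Lambda^k)=\cM(t)
\]
at every continuity point $t$ of $\cM$.
\end{thm}

The closure of the critical orbit plays the part of the indifferent fixed point, and $\int v\,d\nu$ replaces the value of $v$ at that point. Intermittency caused by a Cantor set appears, for piecewise expanding maps, in the work of Bressaud~\cite{Bre}. The proof of Theorem~\ref{thm-tower} has three parts.
\begin{itemize}
\item[a)] We renormalise a pair of iterates of $f$ periodically. Most steps are of Fibonacci type. Once per period, the critical orbit spends $N$ steps passing through an almost parabolic gate. This multiplies time by about $N$ and makes the geometry so degenerate that renormalisation is a small perturbation of an affine contraction of the plane.
\item[b)] We build an induced Markov map which is asymptotically self-similar at $0$. We show that the probability of reaching a small scale is, up to small losses, the length of that scale.
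\item[c)] We prove that the entrance distributions to small scales converge, which yields $\cM$. We then show that the measure with tail $t^{-\beta}\cM(t)$ has no locally bounded density, so that $\cM$ is not constant.
\end{itemize}
Several ideas come from earlier work. Fibonacci renormalisation was introduced by Lyubich and Milnor~\cite{LM}, and its change of geometry at $\ell=2$ was analysed in~\cite{KN95}. For even $\ell$ its convergence is known by complex methods; see Smania~\cite{Sm}. Treating an induced map as a random walk on scales follows Bruin, Keller, Nowicki and van Strien~\cite{BKNS}. Almost restrictive intervals and almost saddle-node cascades were used in~\cite{J,HK,Br} to destroy absolutely continuous invariant probabilities.

\paragraph{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\approx B$ if $A$ and $B$ are positive and $A\lesssim B\lesssim A$. We use the nonlinearity $\cN g=g''/g'$, which satisfies $\cN(g\circ h)=h'\cdot(\cN g)\circ h+\cN h$. Since $f$ has negative Schwarzian derivative, the Koebe principle~\cite[Chapter IV]{MS} applies: a diffeomorphic inverse branch $\psi$ of an iterate of $f$, defined on an interval $J$, satisfies $|\cN\psi(y)|\le2/\mathrm{dist}(y,\partial J)$.

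\section{Background on semistable laws}\label{sec-back}

Let $\beta\in(0,1)\cup(1,2)$, $\Lambda>1$ and $c=\Lambda^\beta$. Let $\Pi$ be a nonzero measure on $(0,\infty)$ with
\[
\Pi(t,\infty)=t^{-\beta}\cM(t)<\infty,\qquad \cM(\Lambda t)=\cM(t).
\]
The associated semistable process of index $\beta$ and parameter $c$ is the L\'evy process with
\[
\mathbb E\,e^{i\xi Z(t)}=\exp\Big(t\int(e^{i\xi x}-1-i\xi x\,1_{\{\beta>1\}})\,\Pi(dx)\Big).
\]
It satisfies $Z(ct)=^d\Lambda Z(t)$, and it is stable exactly when $\cM$ is constant. Since $\Pi$ is infinite, $Z(t)$ has no atoms for $t>0$. For $\beta>1$ the process is centred. For $\beta<1$ it is increasing, and we put $Z^\leftarrow(t)=\sup\{y:Z(y)\le t\}$. These facts can be found in Sato~\cite{Sa}. Statements like Theorem~\ref{thm-main}~i) are called merging theorems; for independent summands see Cs\"org\H o and Megyesi~\cite{CM}.

\section{Abstract setup}\label{sec-abs}

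\subsection{Assumptions}

Let $X$ be a bounded interval, and let $\Phi:X\to X$ and $R:X\to\mathbb N$.
\begin{itemize}
\item[\textbf{(H0)}] Up to a null set, $X$ is partitioned into at least two intervals, on each of which $R$ is constant and $\Phi$ is a diffeomorphism onto $X$. The functions $\log|\psi'|$, for $\psi$ an inverse branch of an iterate of $\Phi$, are uniformly Lipschitz. The function $R$ takes the value $1$.
\end{itemize}
Under (H0), cylinders shrink exponentially and $\Phi$ is a mixing Gibbs--Markov map. It has an invariant probability $\mu_X$ with log-Lipschitz density, and its transfer operator $\cL$ with respect to $\mu_X$ has a spectral gap on each H\"older space.
\begin{itemize}
\item[\textbf{(H1)}] We have $\mu_X(R>t)\approx t^{-\beta}$ for $t\ge1$. With $c=\Lambda^\beta$, the measures $c^k\mu_X(\Lambda^{-k}R\in\cdot)$ converge vaguely on $(0,\infty)$ to a measure $\Pi$.
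\end{itemize}
Such a $\Pi$ has the form described in Section~\ref{sec-back}. Let $\Delta=\{(x,j):0\le j<R(x)\}$ be the tower, with tower map $f_\Delta$ and invariant measure $\mu_\Delta=\mu_X\times\text{counting}$. For $g:\Delta\to\R$ write $g_n=\sum_{j<n}g\circ f_\Delta^j$ and $g_X(x)=\sum_{j<R(x)}g(x,j)$.
\begin{itemize}
\item[\textbf{(H2)}] The functions $g(\psi(\cdot),j)$, for $\psi$ an inverse branch of $\Phi$ and $j<R\circ\psi$, are bounded in some H\"older norm. There are $\kappa\in\R$ and $\gamma\in(\beta,2]$ with $g_X-\kappa R\in L^\gamma(\mu_X)$.
\end{itemize}

\subsection{Limit laws on the tower}

The next result is a variant of the abstract theorems of~\cite{CHT,KT}. We include a short proof, which combines the methods of~\cite{AD} and~\cite{MT}.

\begin{thm}\label{thm-abs}
Assume (H0) and (H1). Let $n,k\to\infty$ along any sequences, and let $t>0$. The following hold under every probability absolutely continuous with respect to $\mu_\Delta$.
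\begin{itemize}
\item[i)] Let $\beta\in(1,2)$ and $\bar R=\int R\,d\mu_X$. If $g$ satisfies (H2), $\int g\,d\mu_\Delta=0$ and $n/c^k\to t$, then $\Lambda^{-k}g_n\to^d\kappa Z(t/\bar R)$.
\item[ii)] Let $\beta\in(0,1)$. If $g\in L^1(\mu_\Delta)$ and $n/\Lambda^k\to t$, then $c^{-k}g_n\to^d Z^\leftarrow(t)\int g\,d\mu_\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
For an ergodic nonsingular map, the limit law of a sequence of functions that is asymptotically invariant in measure does not depend on the absolutely continuous initial probability~\cite[Theorem 1]{Z07}. So we may start on the base with law $\mu_X$. Put $R_n=\sum_{j<n}R\circ\Phi^j$ and $J_n=\max\{j:R_j\le n\}$.

Let $\cL_\xi=\cL(e^{i\xi R}\,\cdot)$ and $\beta'=\min\{\beta,1\}$. As $R$ is constant on branches,
$\|\cL_\xi-\cL\|\lesssim\int|e^{i\xi R}-1|\,d\mu_X\lesssim|\xi|^{\beta'}$.
Hence the leading eigenvalue of $\cL_\xi$ is $\int e^{i\xi R}d\mu_X+O(|\xi|^{2\beta'})$. Since $2\beta'>\beta$, (H1) gives
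\begin{equation}\label{eq-Rn}
\Lambda^{-k}\big(R_j-j\bar R\,1_{\{\beta>1\}}\big)\to^d Z(y)\quad\text{if }j/c^k\to y>0.
\end{equation}
For $\beta<1$, the identity $\{J_n\ge j\}=\{R_j\le n\}$ now gives $c^{-k}J_n\to^dZ^\leftarrow(t)$. Part ii) follows from Hopf's ratio ergodic theorem.

Let $\beta>1$. Suppose that $b$ has mean zero and that $\sum_\psi\mu_X(\psi X)\|b\circ\psi\|\le C$ in a H\"older norm, the sum being over the inverse branches of $\Phi$. Then $\cL b$ is H\"older, so $b^*=\sum_{j\ge1}\cL^jb$ is bounded and $\cL(b-b^*\circ\Phi+b^*)=0$. This is Gordin's martingale decomposition. The Burkholder and Doob inequalities give
\[
\Big\|\max_{j\le n}\Big|\sum_{i<j}b\circ\Phi^i\Big|\Big\|_{\gamma'}\lesssim n^{1/\gamma'}(\|b\|_{\gamma'}+C),\qquad 1<\gamma'\le2.
\]
Taking $b=g_X-\kappa(R-\bar R)$ and $\gamma'=\gamma$, we see that the sums of this function are negligible on the scale $n^{1/\beta}$. Next apply the inequality with $\gamma'=2$ to the centred version of $R1_{\{R\le n^{1/\beta}\}}$, and estimate the rest of $R$ in $L^1$. This gives $\|\max_{j\le n}|R_j-j\bar R|\|_1\lesssim n^{1/\beta}$.

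Since $J_n/n\to1/\bar R$ almost surely, these maximal bounds, applied on time windows of length $\eps n$, allow us to replace $J_n$ by $\lfloor n/\bar R\rfloor$ in $\sum_{j<J_n}g_X\circ\Phi^j$. Finally, $g_n$ differs from this sum by at most $\|g\|_\infty$ times the height of the orbit in the tower at time $n$. That height is tight, because $\mu_X\le\mu_\Delta$ and $\mu_\Delta$ is finite and invariant. Part i) follows from~\eqref{eq-Rn}.
\end{proof}

\section{Renormalisation and the choice of parameter}\label{sec-ren}

\subsection{States and renormalisation steps}

A \emph{shape} is a $C^3$ function $\phi$ on $[-2,2]$ with $\phi'>0$, $\phi(0)=0$ and $\phi'(0)=1$. It is determined by $\cN\phi$. A \emph{state} $(u,w,\phi,\chi,t)$ consists of numbers $u,w>0$, two shapes and a number $t\in[-\frac32,\frac32]$. It defines two increasing maps
\[
G(x)=\phi^{-1}\big(\phi(t)+e^ux^\ell\big),\qquad H=h^{-1},\quad\text{where } h=1+e^{-w}\chi.
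\]
The domain of $G$ is the interval of those $x\ge0$ for which the formula makes sense, and the domain of $H$ is $h([-2,2])$. Thus $G(0)=t$, $H(1)=0$ and $H'(1)=e^w$. We say that $f$ \emph{realises} the state at scale $z$ with times $(S,T)$ if $f^S(zx)=\pm zG(x)$ and $f^T(zx)=\pm zH(x)$ on these domains.

Given integers $M<N$, we use three steps:
\[
\begin{array}{c|c|c|c|c|c}
\text{step}&\hat G&\hat H&s&p&\text{new times}\\ \hline
\sA&-H(-G)&G&G^{-1}(0)&-t&(S+T,\,S)\\
\sB&-H(-G)&H&1&-t&(S+T,\,T)\\
\sC&H\circ G^N&H\circ G^M&G^{-M}(1)&G^N(0)&(NS+T,\,MS+T)
\end{array}
\]
The new pair is $\tilde G(x)=\hat G(sx)/s$, $\tilde H(x)=\hat H(sx)/s$. The step is \emph{allowed} if $p$ is defined and lies in $h([-2,2])$, and $\tilde t=\tilde G(0)\in[-\frac32,\frac32]$. In that case
\begin{equation}\label{eq-back}
p=h(-s\tilde t)\ \text{ for }\sA,\sB,\qquad p=h(s\tilde t)\ \text{ for }\sC.
\end{equation}
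Lemma~\ref{lem-step} will show that the new pair comes from a state. Since $f$ is even, it realises the new state at scale $sz$, with the times shown in the table.

\subsection{The affine model and the constants}

We will take $N$ large, $L=\log N$ and $M=\lfloor N^\alpha\rfloor$ with $\alpha\in(0,1)$. To leading order, the steps act on $(U,W)=(u,w)/L$ by
\begin{equation}\label{eq-model}
\begin{gathered}
\sA(U,W)=\Big(\frac U\ell+W,\frac U\ell\Big),\qquad \sB(U,W)=(U+W,W),\\
\sC(U,W)=\Big(\frac U{\ell-1}+W,\ \frac U{\ell-1}+W+2\alpha\Big),
\end{gathered}
\end{equation}
and $-L^{-1}\log s$ equals $U/\ell$, $0$ and $U/(\ell-1)$ respectively. The characteristic polynomial of $\sA$ is $x^2-x/\ell-1/\ell$, so $\sA^r\to0$ because $\ell>2$.

Fix $\beta_0\in I$, and choose $m\ge1$ with $2(m+1)/\ell^2>\beta_0$. We repeat periodically the sequence of steps
\begin{equation}\label{eq-word}
\underbrace{\sA,\dots,\sA}_{r},\ \sC,\ \sA,\ \sA,\ \underbrace{\sB,\dots,\sB}_{m},
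\end{equation}
of length $P=r+m+3$. Here $r\ge3$ is so large that the linear part of one period of~\eqref{eq-model} is a contraction.

The model orbit $(U_n,W_n)$ of $(1,1)$ converges to a periodic orbit, which is proportional to $\alpha$. After $\sC,\sA,\sA$ both coordinates are at least $2\alpha/\ell$, so the periodic orbit has positive entries. After the $\sB$ steps we have $U\ge2\alpha(m+1)/\ell$. Hence the sum of the model values of $-L^{-1}\log s$ along the periodic orbit is $\alpha\gamma_0$, where $\gamma_0\ge2(m+1)/\ell^2$ does not depend on $\alpha$. We set $\alpha=\beta_0/\gamma_0\in(0,1)$.

Choose $\eps_0\in(0,1)$ such that all $U_n,W_n$ lie in $[2\eps_0,1/(2\eps_0)]$, and put $\eta=N^{-\eps_0/(4\ell)}$. A state is \emph{admissible} if
\[
\eps_0L\le u,w\le L/\eps_0,\qquad\|\cN\phi\|_{C^1}\le2\eta,\qquad\|\cN\chi\|_{C^1}\le\eta.
\]
Then $e^{-u/\ell},e^{-w/\ell}\le\eta^4$. Up to the end of Subsection~\ref{sec-drift}, $N$ is large and \emph{implied constants do not depend on $N$}. When two sets of data are compared, $\delta$ denotes the difference of corresponding quantities.

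\subsection{Passage through the gate}

The natural scale of $G$ is $\sigma=e^{-u/(\ell-1)}$. The important feature of the next lemma is the small factor $1/L$ in front of $|\delta u|$.

\begin{lemma}\label{lem-gate}
For admissible $u,\phi$ and $p\in[\frac12,\frac32]$ there is a unique $t>0$ with $G^N(0)=p$. The maps $G^{-j}$, $j<N$, and $Q=\sigma^{-1}\phi\circ G^{-(N-1)}$ are defined on $[\frac12,\frac32]$, and the following hold there.
\begin{itemize}
\item[a)] We have $t\approx\sigma$, and $G^{-j}\approx\sigma$ for $M\le j<N$. Moreover $(G^{-M})'\approx\sigma/(LM^2)$ and $Q'\approx1/L$, while $\cN G^{-M}$ and $\cN Q$ are $O(1)$ in $C^1$.
\item[b)] For two sets of data put $\eps=(|\delta u|+|\delta p|)/L+L\|\delta\cN\phi\|_\infty$. The differences in $\log(t/\sigma)$, $\log(G^{-M}/\sigma)$, $\log((G^{-M})'/\sigma)$ and $\log Q'$ are $O(\eps)$. The differences in $\cN G^{-M}$ and $\cN Q$ are $O(L\eps)$.
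\end{itemize}
\end{lemma}

\begin{proof}
The point $G^N(0)$ vanishes at $t=0$, is at least $t$, and has positive derivative in $t$ as long as it is defined. This gives existence and uniqueness.

Put $b=\phi(t)/\sigma$. In the coordinate $x/\sigma$, the map $G$ is close to $x^\ell+b$ on bounded sets. Let $b_*$ be the parameter for which $x^\ell+b_*$ touches the diagonal. If $b-b_*$ is negative and bounded away from $0$, the orbit of $0$ is trapped below a fixed point. If it is positive and bounded away from $0$, the orbit leaves $[0,2]$ in $O(\log L)$ steps. Hence $b\to b_*$ as $N\to\infty$.

\smallskip\noindent\emph{Geometry.} In the coordinate $\theta=\log(x/\sigma)$, the map $G^{-1}$ becomes
\[
\Psi(\theta)=\tfrac1\ell\log\big(e^{\theta+E(\theta)}-b\big),\qquad E(\theta)=\log\frac{\phi(\sigma e^\theta)}{\sigma e^\theta}.
\]
The function $E$ and its first three derivatives are $O(\eta\sigma e^\theta)$. On the interval $\mathcal I=[\log(b_*+b_*^\ell/2),\log(2/\sigma)]$ we therefore have
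\[
\Psi'\approx1,\qquad|\Psi''|+|\Psi'''|\lesssim e^{-\theta}+\eta\sigma e^\theta,\qquad\int_{\mathcal I}|\cN\Psi|\lesssim1.
\]
So the iterates of $\Psi$ have bounded distortion on any two adjacent fundamental domains, as long as their images stay in $\mathcal I$.

For $y\in[\frac12,\frac32]$ put $\theta_0=\log(y/\sigma)$, $\theta_j=\Psi^j(\theta_0)$, $D_j=(\Psi^j)'(\theta_0)$ and $d_j=LD_j$. For $y=p$ we have $e^{\theta_{N-1}}\to b_*$ and $e^{\theta_{N-2}}\to b_*+b_*^\ell$. As $y$ varies, $\theta_0$ varies by $O(1)$, whereas $\theta_0-\theta_1\approx L$. By bounded distortion, $\theta_{N-2}$ varies by $O(1/L)$ and so stays in $\mathcal I$. Also $d_j\approx\theta_j-\theta_{j+1}$ for $j\le N-2$, and $d_{N-1}\approx1$.

Let $\theta_*$ be the point with $\Psi'(\theta_*)=1$; then $-\Psi''(\theta_*)\approx1$. On bounded parts of $\mathcal I$ we have $\theta-\Psi(\theta)\approx\eps_*+(\theta-\theta_*)^2$ for some $\eps_*>0$, and for large $\theta$ we have $\theta-\Psi(\theta)\approx\theta$. The number of steps between two points of an orbit is comparable to the integral of $1/(\theta-\Psi(\theta))$ between them. Since $\log L=o(M)$ and $M=o(N)$, it follows that $\eps_*\approx N^{-2}$, $\theta_M-\theta_*\approx1/M$ and $d_M\approx M^{-2}$.

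Put $l_j=j+1$ if $\theta_j\ge\theta_*$, and $l_j=N-j$ otherwise. Then
\begin{equation}\label{eq-sums}
\sum D_j\lesssim1,\qquad\sum|\Psi''(\theta_j)|d_j\lesssim1,\qquad\sum|\theta_j-\theta_*|\lesssim L,\qquad\sum l_jd_j\lesssim L.
\end{equation}
The first sum is comparable to a telescoping one. The second follows from the bound on $\Psi''$ and $\eta L\lesssim1$. The third follows by comparison with an integral, and the fourth from the third by summation by parts. Now
\begin{equation}\label{eq-nl}
\cN\Psi^j(\theta_0)=\sum_{i<j}\cN\Psi(\theta_i)D_i
\end{equation}
is bounded in $C^1$. Since $G^{-j}(y)=\sigma e^{\theta_j}$ and $Q(y)=e^{\theta_{N-1}+E(\theta_{N-1})}$, part a) follows.

\smallskip\noindent\emph{Variation.} Join the two sets of data by a straight line in $(u,\cN\phi,p)$, and let a dot denote the derivative along it. Put $\eps_1=(|\dot u|+|\dot p|)/L$ and $\eps_2=\|\delta\cN\phi\|_\infty+\eta|\dot u|$. Then $\eps_1+L\eps_2\lesssim\eps$.

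We have $\dot\Psi=\Gamma+\dot b\,\Psi_b$, where $\|\Gamma\|_{C^2}\lesssim\eps_2$, and $\Psi_b=\partial\Psi/\partial b$ is negative, bounded in $C^2$ and bounded away from zero near $\theta_*$. Solving two linear equations at $\theta_*$, we can write
\[
\dot\Psi=\Gamma_0+c_1(1-\Psi')+c_2\Psi_b,\qquad\Gamma_0(\theta_*)=\Gamma_0'(\theta_*)=0,
\]
with $|c_1|+|c_2-\dot b|+\|\Gamma_0\|_{C^2}\lesssim\eps_2$. The term with $c_1$ is an infinitesimal translation of the coordinate. Accordingly we put $\Theta_j=(\dot\theta_j-c_1)/d_j$, and obtain
\begin{equation}\label{eq-inc}
\Theta_{j+1}-\Theta_j=\frac{\Gamma_0(\theta_j)+c_2\Psi_b(\theta_j)}{d_{j+1}},\qquad\frac{|\Gamma_0(\theta_j)|}{d_{j+1}}\lesssim\eps_2,\qquad|\Theta_0|\lesssim\eps_1+\eps_2.
\end{equation}

First let $y=p$ move with the data. Then $\theta_{N-1}+E(\theta_{N-1})=\log b$, so $|\Theta_{N-1}|\lesssim|c_2|+\eps_2$. The terms $\Psi_b(\theta_j)/d_{j+1}$ all have the same sign, and a positive proportion of them have size $\approx N^2$. Summing~\eqref{eq-inc} therefore gives
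\[
|c_2|\lesssim\eps_1N^{-3}+\eps_2N^{-2}.
\]

Now hold $y\in[\frac12,\frac32]$ fixed. As $d_j\gtrsim N^{-2}$, the increments in~\eqref{eq-inc} are $O(\eps_2+\eps_1/N)$. Summing them from $j=0$ or from $j=N-1$ gives $|\Theta_j|\lesssim\eps_1+|\Theta_{N-1}|+l_j\eps_2$. The contributions of $c_1$ cancel in the derivative of $\log D_j$, and~\eqref{eq-sums} yields
\[
\frac{\dot D_j}{D_j}=\sum_{i<j}\frac{\Gamma_0'(\theta_i)+c_2\Psi_b'(\theta_i)+\Psi''(\theta_i)d_i\Theta_i}{\Psi'(\theta_i)}=O(\eps+|\Theta_{N-1}|).
\]
When $y$ equals the current value of $p$, the derivative $\dot\theta_{N-1}$ differs from the one in the previous paragraph by $D_{N-1}\dot p/p$, so it is $O(\eps)$. Moreover $\partial_y\dot\theta_{N-1}=\dot D_{N-1}/y=O(\eps+|\dot\theta_{N-1}|)$. By Gronwall's inequality, $\Theta_{N-1}=O(\eps)$ for all $y$.

We conclude that $\dot b=O(\eps)$, $\dot D_j/D_j=O(\eps)$ and $\dot\theta_j=O((1+d_j)\eps)$. The derivative of~\eqref{eq-nl} is then $O(L\eps)$. This proves b).
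\end{proof}

\subsection{Existence of the parameter and convergence}

To compare two states to which the same step is applied, put
\[
\cS=\|\delta\cN\phi\|_\infty+\|\delta\cN\chi\|_\infty,\qquad\cD=|\delta u|+|\delta w|+(\cS+|\delta p|)/\eta.
\]

\begin{lemma}\label{lem-step}
An allowed step applied to an admissible state produces a state whose shapes obey the admissibility bounds. The numbers $\tilde u$, $\tilde w$ and $-\log s$ differ by $O(\log L)$ from $L$ times their model values. If $\mathsf M$ is the linear part of the step in~\eqref{eq-model}, then
\[
|\delta(\tilde u,\tilde w)-\mathsf M\,\delta(u,w)|\lesssim\cD/L,\qquad|\delta\log s|+|\delta t|\lesssim\cD.
\]
Moreover $\tilde\cS\lesssim\eta^2\cD$ for $\sA$ and $\sC$, and $\tilde\cS\lesssim\cS+\eta^2\cD$ for $\sB$.
\end{lemma}

\begin{proof}
For $\sA$ and $\sB$, the equation $\tilde G(x)=y$ reads $e^us^\ell x^\ell=\phi(-h(-sy))-\phi(-p)$. So $\tilde\phi$ is the affine normalisation of $\phi(-h(-sy))$, and
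\begin{gather*}
\tilde u=u+w+(\ell-1)\log s-\log\phi'(-1),\\
\cN\tilde\phi(y)=-s\,\cN\chi(-sy)+s\,h'(-sy)\,\cN\phi(-h(-sy)).
\end{gather*}
For $\sB$ we have $s=1$ and $\tilde h=h$. For $\sA$ we have
\[
s=\big(-e^{-u}\phi(-p)\big)^{1/\ell},\qquad\tilde h(y)=\Big(1-\frac{\phi(sy)}{\phi(-p)}\Big)^{1/\ell},\qquad\tilde w=\log\frac{-\ell\,\phi(-p)}{s}.
\]
For $\sC$, the equation $\tilde G(x)=y$ reads $(sx/\sigma)^\ell=Q(h(sy))-Q(p)$, and $\tilde h(y)=G^{-M}(h(sy))/s$. Hence
\[
\tilde u=\frac u{\ell-1}+w+(\ell-1)\log\frac s\sigma-\log Q'(1),\qquad\tilde w=\frac u{\ell-1}+w-\log\frac{(G^{-M})'(1)}\sigma.
\]
Here $\cN\tilde\phi(y)=s\,\cN\chi(sy)+s\,h'(sy)\,\cN Q(h(sy))$, and $\cN\tilde\chi$ is given by the same formula with $G^{-M}$ in place of $Q$.

For $\sA$ and $\sC$, both new nonlinearities carry the factor $s\lesssim\eta^4$. For $\sB$, the second term of $\cN\tilde\phi$ carries the factor $h'\lesssim\eta^4$. All assertions now follow from these formulas, Lemma~\ref{lem-gate} and $L^2\eta\to0$. The $C^1$ bounds control the effect of changing the argument of a nonlinearity.
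\end{proof}

\begin{lemma}\label{lem-init}
There are an integer $S$ and a compact interval of parameters $a\in(1,2)$ on which $f$ realises an admissible state with times $(S,S-1)$ and $u,w=L+O(1)$. The state depends continuously on $a$, and $t$ takes all values in $[-\frac32,\frac32]$.
\end{lemma}

\begin{proof}
Regard $f$ as a map of $\R$, and let $g(y)=-((1-y)/a)^{1/\ell}$ be its left inverse branch. For $a$ near $2$, $g$ is a contraction of $[-\frac54,\frac14]$ into $(-\frac54,-\frac12)$. Its fixed point $y_a$ satisfies $-1-y_a\approx2-a$ and $g'(y_a)=1/(2\ell)+O(2-a)$. Put $\Xi_j=(1+g^{j-1})/a$. For $j\ge2$, the equation $x^\ell=\Xi_j(y)$ implies $f^j(x)=y$.

Choose $S$ with $(2\ell)^S\approx N^\ell$, and let $0\le2-a\le C(2\ell)^{-S}$. For $j\le S$ we have $\Xi_j'\approx(2\ell)^{-j}$ and $\|\cN\Xi_j\|_{C^1}\lesssim1$. On $[-\frac14,\frac14]$, the function $\Xi_S$ is positive when $a=2$. If $C$ is large, it is negative there at the other end of the parameter range. So there is a parameter interval on which its zero, which is $f^S(0)$, runs through $[-\frac14,\frac14]$.

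On that interval put $z_0=\Xi_{S-1}(0)^{1/\ell}$. As $\Xi_{S-1}$ vanishes at $g(f^S(0))<-\frac12$, we have $z_0\approx1/N$. Let $\phi$ be the normalisation of $\Xi_S(z_0y)$, let $h(y)=\Xi_{S-1}(z_0y)^{1/\ell}/z_0$, and let $t=f^S(0)/z_0$. Then $e^u=z_0^{\ell-1}/\Xi_S'(0)\approx N$ and $e^w=1/h'(0)\approx N$. Both nonlinearities are $O(1/N)$ in $C^1$. It remains to pass to a subinterval on which $t$ runs through $[-\frac32,\frac32]$.
\end{proof}

\begin{prop}\label{prop-ren}
There is a parameter $a$ for which all steps of the periodic sequence~\eqref{eq-word}, starting from the state in Lemma~\ref{lem-init}, are allowed. The resulting states $(u_n,w_n,\phi_n,\chi_n,t_n)$ are admissible. Along each residue class of $n$ modulo $P$ they converge exponentially fast, the shapes in $C^2$. The scales $z_n$ satisfy $z_{n+P}/z_n\to\lambda$ exponentially fast, where $-\log\lambda=\beta_0L+O(\log L)$.
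\end{prop}

\begin{proof}
Suppose that the first $n$ steps are allowed on a compact parameter interval, on which the $n$-th state is continuous and $t_n$ takes all values in $[-\frac32,\frac32]$. The errors in Lemma~\ref{lem-step} are summed geometrically, because a period of the model is a contraction. Hence $(u_n,w_n)=L(U_n,W_n)+O(\log L)$ uniformly in $n$, and the state is admissible.

The values of $t$ that correspond to $p=h_n(\pm2)$ lie in $(-\frac32,\frac32)$ and depend continuously on $a$. So there is a subinterval on which $p_n$ runs through $h_n([-2,2])$. As $s\le1$, there is a smaller one on which $t_{n+1}$ runs through $[-\frac32,\frac32]$. We take $a$ in the intersection of these nested intervals.

Let $\cS_n$ and $\cD_n$ compare the states $n$ and $n+P$. The sequence $\cD_n$ is bounded. Choose a multiple $n_0$ of $P$ such that any $n_0$ consecutive linear parts have a product of norm at most $\frac14$, for the norm $|U|+|W|$. For $n\ge n_0$ let $\cD_n^*=\max\{\cD_i:n-n_0\le i\le n+1\}$. Lemma~\ref{lem-step} and~\eqref{eq-back} give
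\[
|\delta u_n|+|\delta w_n|\le\big(\tfrac14+O(1/L)\big)\cD_n^*,\qquad\cS_n\lesssim\eta^2\cD^*_n,\qquad|\delta p_n|\lesssim\eta^4(\cD_n+\cD_{n+1}).
\]
For the second bound we used that at most $m$ consecutive steps are of type $\sB$. Thus $\cD_n\le\frac12\cD_n^*$ for $N$ large. It follows that $\sup_{i\ge n}\cD_i\le\frac12\sup_{i\ge n-n_0}\cD_i$, which gives exponential convergence. The value of $\lambda$ follows from $\alpha\gamma_0=\beta_0$.
\end{proof}

Over one period, the times $(S_n,T_n)$ are multiplied by a positive integer matrix. Its entries are $O(N)$ and its upper left entry is at least $N$. Let $\Lambda$ be its leading eigenvalue. Then $N\le\Lambda\lesssim N$, and $\Lambda^{-k}(S_{n+kP},T_{n+kP})$ converges to a positive vector for each $n$.

\section{Proof of Theorem~\ref{thm-tower} and verification of (H0)--(H1)}\label{sec-tail}

\subsection{An induced Markov map}

Fix $a$ as in Proposition~\ref{prop-ren}. From now on $G_n=\pm f^{S_n}$ and $H_n=\pm f^{T_n}$ denote the unscaled increasing maps, so that $H_n(z_n)=0$ and $H_n'(z_n)=e^{w_n}$. With $K_n=e^{u_n}z_n^{1-\ell}$, on the domain of $G_n$ we have
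\[
G_n(x)-G_n(0)\approx K_nx^\ell,\qquad G_n'(x)\approx K_nx^{\ell-1}.
\]

Call $n$ a \emph{gate index} if the step applied to state $n$ is $\sC$. If $n$ is not a gate index, let $\zeta_n$ be the zero of $G_n$; in this case $K_{n+1}\approx K_ne^{w_n}$. If $n$ is a gate index, put $x_j=G_n^{-j}(z_n)$ for $0\le j\le N$, and $\zeta_n=x_1$. The point $x_N$ exists because $t_{n+1}<0$, and
\[
x_0=z_n=\zeta_{n-1},\qquad x_M=z_{n+1},\qquad x_N=\zeta_{n+1}.
\]
In all cases $\zeta_n\approx z_ne^{-u_n/\ell}$, and therefore
\begin{equation}\label{eq-zeta}
K_n\zeta_n^{\ell-1}\approx z_n/\zeta_n\gtrsim\eta^{-4},\qquad\zeta_{n+1}\lesssim\eta^4\zeta_n.
\end{equation}

Put $Y_n=(\zeta_{n+1},\zeta_n)$. Also put $\xi_j=\Xi_j(0)^{1/\ell}$ for $1\le j\le S$. These points decrease from $\xi_1=a^{-1/\ell}$ to $\xi_{S-1}=z_0$ and $\xi_S=\zeta_0$. We partition $X=(0,\xi_1)$ and define $F=|f^\tau|:X\to X$ as follows.
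\begin{itemize}
\item The \emph{top} elements are the intervals $(\xi_{j+1},\xi_j)$, $1\le j<S$. There $F=|f^j|$, and the image is $X$.
\item If neither $n$ nor $n+1$ is a gate index, then $Y_n$ is an element. There $F=-G_n$, and the image is $(0,z_n)$.
\item If $n$ is a gate index, then $Y_{n-1}\cup Y_n$ is divided into the elements $(x_{j+1},x_j)$, $0\le j<N$. There $F=-G_{n-1}\circ G_n^j$, and the image is $(0,y_n)$, where $y_n=H_{n-1}^{-1}(-z_n)$.
\end{itemize}
The images are read off from the relation $G_{i+1}=-H_i(-G_i)$. Every branch is decreasing, and every $z_n$ is a partition point. The point $y_n$ lies in $Y_{n-2}=(z_n,z_{n-1})$, and $F$ maps $(z_n,y_n)$ onto $(z_n,z_{n-2})$. Finally, $F(Y_n)\subset(0,\zeta_{n-P})$ for $n\ge P$.

The \emph{excursion} of $x\in X$ is its $F$-orbit $x,Fx,\dots$ up to and including the first point in a top element. Let $R(x)$ be the sum of $\tau$ over the excursion. Then $\Phi(x)=|f^{R(x)}(x)|$ is the image under $F$ of the last point of the excursion.

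\subsection{An estimate on the depth of excursions}\label{sec-drift}

\begin{lemma}\label{lem-drift}
For $i,j,n\ge0$,
\[
\Leb\{x<\zeta_i:\ x,\dots,F^jx<\zeta_0,\ F^jx<\zeta_n\}\lesssim2^{-j}\,2^{n-i}\zeta_n.
\]
\end{lemma}

\begin{proof}
We construct a map $\hat F(x)=F^{k(x)}(x)$ on $(0,\zeta_0)$, with $1\le k(x)\le4$, which has two properties. First, $F^j(x)>x$ for $0<j<k(x)$. Second, for each $n$, the image under $\hat F$ of Lebesgue measure on $Y_n$ has density $O(\eta^4)$. The first property will be evident in each case.

\smallskip\noindent\emph{Case 1: $Y_n$, where neither $n$ nor $n-1$ is a gate index.} Here $H_n$ is one of the earlier maps $G_i$, or $f^{S-1}$ if $n=0$. So on $(z_n/2,z_n)$ we have $F=-H_n$ and $|F'|\approx e^{w_n}$. If $F(x)\le z_n/2$, take $k=1$. Then $x\approx\zeta_n$ and $|F'(x)|\gtrsim\eta^{-4}$. Otherwise take $k=2$. Then, by~\eqref{eq-zeta},
\begin{equation}\label{eq-two}
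|(F^2)'(x)|\approx e^{w_n}K_nx^{\ell-1}\approx K_{n+1}x^{\ell-1}\ge K_{n+1}\zeta_{n+1}^{\ell-1}\gtrsim\eta^{-4}.
\end{equation}
There are only two monotone pieces, so the density bound holds.

\smallskip
In the other two cases $n$ is a gate index. We rescale so that $z_n=1$ and write $G=G_n$. On $(x_{j+1},x_j)$ we have $F=F\circ G^j$, and $G^j$ maps this interval onto $Y_{n-1}$. If these maps transport a measure to a measure of density $O(1)$ on $Y_{n-1}$, we can finish by applying Case 1 to $Y_{n-1}$. Bounded distortion of $\Psi^j$ gives
\begin{equation}\label{eq-transp}
(G^{-j})'(y)\approx D_j\,G^{-j}(y)/y\le D_j\,x_j/x_1\qquad(y\in Y_{n-1},\ 1\le j\le N-2).
\end{equation}
Note also that $L\sigma/x_1\to0$ as $N\to\infty$.

\smallskip\noindent\emph{Case 2: $Y_n$.} By~\eqref{eq-transp} and~\eqref{eq-sums}, Lebesgue measure on $(x_{N-1},x_1)$ is transported to a density $O(1)$. Let $x'=G^{-N}(3/2)$, so that $(x'/\sigma)^\ell=Q(3/2)-Q(p)\approx1/L$. On $(x',x_{N-1})$ we have $G'\gtrsim1/L$, so this interval is transported to a density $O(L\sigma/x_1)$.

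On the remaining interval $(x_N,x')$ take $k=4$. There $F^2=G^N$ takes values in $(1,\frac32)$, and $(G^N)'(x)\approx L\sigma^{-\ell}x^{\ell-1}$. On $(1,\frac32)\subset Y_{n-2}$, formula~\eqref{eq-two} gives $|(F^2)'|\approx K_{n-1}\zeta_{n-1}^{\ell-1}\approx e^{w_n}$. Since $K_{n+1}\approx L\sigma^{-\ell}e^{w_n}$, we get $|(F^4)'(x)|\approx K_{n+1}x^{\ell-1}\gtrsim\eta^{-4}$.

\smallskip\noindent\emph{Case 3: $Y_{n+1}$.} For $y=F(x)$ we have $K_{n+1}x^\ell\gtrsim x_M-y$. So the image of Lebesgue measure under $F$ has density $O(\eta^4x_M/(x_M-y))$ on $(0,x_M)$. Let $x''=G^{-M}(1/2)$.

Where $y<x_{N-1}$, take $k=1$. The density is $O(\eta^4)$ there, because $x_{N-1}/x_M$ is bounded away from $1$. Where $y>x''$, take $k=2$. There $|F'(y)|\approx e^{w_{n+1}}$ by Lemma~\ref{lem-gate}~a), and the computation~\eqref{eq-two} applies with $n+1$ in place of $n$.

We transport the rest to $Y_{n-1}$. For $j\ge M$ we have $D_jx_j\lesssim x_j-x_{j+1}$, and consecutive elements have comparable lengths. By~\eqref{eq-transp}, the transported density is at most a constant times
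\[
\frac{x_M}{x_1}\Big(\frac{x_M-x_{M+1}}{x_M-x''}+\sum_{j=M+1}^{N-2}\frac{x_j-x_{j+1}}{x_M-x_j}\Big)\lesssim\frac{\sigma}{x_1}(L+\log M)\lesssim1.
\]
This completes the construction of $\hat F$.

\smallskip
Let $W=2^n$ on $Y_n$. Let $\hat\cL$ be the transfer operator of $\hat F$ with respect to Lebesgue measure, with all mass that leaves $(0,\zeta_0)$ discarded. The set $\hat F(Y_n)$ meets $Y_i$ only if $n\le i+4P$. Hence on $Y_i$ we have $\hat\cL W\lesssim\eta^4\sum_{n\le i+4P}2^n$, and so $\hat\cL W\le W/16$ for $N$ large. Since $1_{(0,\zeta_i)}\le2^{-i}W$, we obtain
\[
\int_0^{\zeta_n}\hat\cL^{j'}1_{(0,\zeta_i)}\lesssim16^{-j'}2^{n-i}\zeta_n.
\]
By the first property of $\hat F$, a point of the set in the statement is counted by this integral for some $j'\ge\lfloor j/4\rfloor$. Summing over $j'$ proves the lemma.
\end{proof}

\subsection{Distortion and verification of (H0)}

From now on $N$ is fixed and large, and implied constants may depend on it. A \emph{cylinder} is a nonempty set $J_0\cap F^{-1}J_1\cap\dots\cap F^{-(j-1)}J_{j-1}$, where the $J_i$ are partition elements. By induction, its image under $F^j$ is $X$, $(0,z_n)$, $(0,y_n)$ or $(z_n,z_{n-2})$, where $n$ is a gate index in the last two cases.

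\begin{lemma}\label{lem-dist}
If a cylinder has image $J$, then the corresponding inverse branch $\psi$ satisfies $|\cN\psi|\lesssim1/|J|$ on $J$.
\end{lemma}

\begin{proof}
Choose positive numbers $e_1,e_2,e_3,e_4$ in this order, each sufficiently small in terms of the preceding ones. Enlarge each possible image $J$ to an interval $\hat J$ as follows. A right endpoint $y_n$ is multiplied by $1+e_1$, and any other right endpoint by $1+e_3$. A left endpoint $z_n$ is multiplied by $1-e_2$, and the left endpoint $0$ is replaced by $-e_4|J|$.

Let $J$ be an image, let $(x_-,x_+)$ be an element that meets it, and let $J'=F(J\cap(x_-,x_+))$. We claim that the inverse branch extends to $\hat J'$ and maps it into $\hat J\cap(0,\infty)$. The branch $\pm f^\tau$ is a decreasing diffeomorphism on an interval $(0,(1+\eps)x_+)$. After rescaling, the branches converge along finitely many sequences by Proposition~\ref{prop-ren}. So the extension exists, and the following estimates are uniform.

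The right endpoint of the preimage of $\hat J'$ is $(1+O(e_4))x_+$ if $J'$ starts at $0$. Otherwise $J=(0,y_n)$, and the right endpoint is $(1+O(e_2))y_n$. In both cases it lies in $\hat J$. The left endpoint of the preimage is positive, which suffices if $J$ starts at $0$. If $J=(z_n,z_{n-2})$, then $J'$ is $(0,z_{n-2})$ or $(0,z_{n-3})$, and the left endpoint is at least $(1-O(e_3))z_n$. This proves the claim.

By induction, every $\psi$ extends to $\hat J$, and the Koebe principle applies.
\end{proof}

By Lemma~\ref{lem-drift}, almost every excursion is finite. The branches of $\Phi$ and of its iterates are cylinders with image $X$, and $R=1$ on $(\xi_2,\xi_1)$. So (H0) holds.

\subsection{Entrance to small scales}

Put $\omega_k=\zeta_{kP}$ and $X_k=(0,\omega_k)$. Then $\omega_{k+1}/\omega_k\to\lambda$ exponentially fast, and $\tau\approx\Lambda^k$ on $X_k\setminus X_{k+1}$. Write $\lambda_1=2^P\lambda<1$. If $x$ is uniformly distributed in $X_k$, then Lemma~\ref{lem-drift} gives
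\begin{equation}\label{eq-star}
\mathrm{Prob}\big(\text{the excursion of $x$ is in $X_{k+i}$ at step $j$}\big)\lesssim2^{-j}\lambda_1^i\qquad(i\ge-k).
\end{equation}

By Proposition~\ref{prop-ren}, the maps $F_k(x)=F(\omega_kx)/\omega_k$ converge to a map $F_\infty$ of $(0,\infty)$ with $F_\infty(\lambda x)=\lambda F_\infty(x)$. More precisely, there is $\eps>0$ such that, within $j\le k/2$ periods of scale $1$, the partition points converge at rate $O(C^je^{-\eps k})$, and so do the inverse branches in $C^1$. Also $\Lambda^{-k}\tau(\omega_kx)\to\tau_\infty(x)$. Estimate~\eqref{eq-star} and the Lipschitz bound on $\log|\psi'|$ in Lemma~\ref{lem-dist} pass to $F_\infty$.

Let $\pi_k$ be the $\mu_X$-probability that the excursion meets $X_k$. Conditionally on this event, let $\rho_k$ be the density on $(0,1)$ of the first entrance point divided by $\omega_k$.

\begin{lemma}\label{lem-entr}
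There is $q\in[\lambda,\lambda_1]$ such that $q^{-k}\pi_k$ has a positive limit $\pi_\infty$. The densities $\rho_k$ are uniformly log-Lipschitz and converge uniformly to a density $\rho_\infty$.
\end{lemma}

\begin{proof}
Consider a cylinder all of whose elements lie outside $X_k$. Its image either contains $X_k$ or is disjoint from it. Indeed, an image that starts at $0$ contains the last element of the cylinder, while an image $(z_n,z_{n-2})$ has the same left endpoint as that element. Let $\cC_A$ be the cone of positive functions on $(0,1)$ whose logarithm is $A$-Lipschitz. By Lemma~\ref{lem-dist}, all $\rho_k$ lie in $\cC_A$ if $A$ is large.

Start $F_\infty$ with a density $\rho$ on $(0,1)$. Let $\cK\rho$ be the unnormalised density of the first entrance point to $(0,\lambda)$, divided by $\lambda$. By self-similarity, $\cK^i$ describes the first entrance to $(0,\lambda^i)$. It has the form $\cK^i\rho=\sum_\psi|\psi'|\,\rho\circ\psi$, with maps $\psi:(0,1)\to(0,1)$. After increasing $A$, every $\log|\psi'|$ is $A/2$-Lipschitz. By~\eqref{eq-star} we have $|\psi'|\approx|\psi(0,1)|\lesssim\lambda_1^i$. Hence $\cK^i\cC_{2A}\subset\cC_A$ for all large $i$.

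The cone $\cC_A$ has finite diameter in the Hilbert metric of $\cC_{2A}$, and by Birkhoff's theorem a linear map of a cone with image of finite diameter is a strict contraction; see~\cite{Li}. So there are a probability density $\rho_\infty$ and $q>0$ with $\cK\rho_\infty=q\rho_\infty$, such that
\begin{equation}\label{eq-cone}
\frac{\cK^i\rho}{\int\cK^i\rho}\to\rho_\infty,\qquad\frac{\int\cK^{i+1}\rho}{\int\cK^i\rho}\to q,
\end{equation}
exponentially fast and uniformly in $\rho\in\cC_A$.

Let $E_{k,i}$ be the set of $x\in(0,1)$ for which the excursion of $\omega_kx$ meets $X_{k+i}$. Let $E_{\infty,i}$ be the set of $x\in(0,1)$ whose $F_\infty$-orbit meets $(0,\lambda^i)$. We claim that the symmetric difference of these sets has measure exponentially small in $k$, uniformly in $i\ge0$.

Let $j\le k/2$. Discard the points for which either of the two orbits descends $j$ periods below scale $1$, or lies in $(0,1)$ at step $j$ or later. By~\eqref{eq-star} they have measure $O(\lambda_1^j+2^{-j})$. For the other points, membership of either set is decided by the first $j$ symbols of the itinerary. An orbit rises by at most one period per step, so there are at most $C^j$ such words. For each word, the endpoints of the cylinders of $F_k$ and $F_\infty$ differ by $O(C^je^{-\eps k})$. Taking $j$ to be a small multiple of $k$ proves the claim.

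Consequently, for some $\eps'>0$,
\[
\lambda^i\lesssim\frac{\pi_{k+i}}{\pi_k}=\int_{E_{k,i}}\rho_k=\int\cK^i\rho_k+O(e^{-\eps'k}).
\]
Use this for $i$ and $i+1$, where $i$ is a small multiple of $k$. By~\eqref{eq-cone}, $\pi_{n+1}/\pi_n\to q$ exponentially fast, so $q^{-n}\pi_n$ has a positive limit. Since $\lambda^n\lesssim\pi_n\lesssim\lambda_1^n$, we have $\lambda\le q\le\lambda_1$.

For fixed $i$, the same comparison of cylinders shows that $\rho_{k+i}-\cK^i\rho_k/\int\cK^i\rho_k$ tends to $0$ weakly as $k\to\infty$. Equicontinuity and~\eqref{eq-cone} give $\rho_k\to\rho_\infty$.
\end{proof}

Define $c=1/q$ and $\beta=\log c/\log\Lambda$. By Proposition~\ref{prop-ren} and Lemma~\ref{lem-entr}, $\beta\to\beta_0$ as $N\to\infty$. So $\beta\in I$ for $N$ large.

\subsection{Tail of the return time and verification of (H1)}

Let $V_k$ be the number of points of the excursion in $X_k$. Since $\rho_k$ is uniformly bounded, \eqref{eq-star} gives $\mu_X(V_k>j)\lesssim q^k2^{-j}$. Hence
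\begin{equation}\label{eq-V}
\|V_k\|_\gamma\lesssim q^{k/\gamma}\quad\text{for each }\gamma\ge1.
\end{equation}
Let $R_{<k}$ be the sum of $\tau$ over the points of the excursion outside $X_k$, so that $R_{<k}\lesssim1+\sum_{i<k}\Lambda^iV_i$. Fix $\gamma>\max\{\beta,1\}$. Then $\|R_{<k}\|_\gamma\lesssim\Lambda^kq^{k/\gamma}$, and
\begin{equation}\label{eq-shallow}
\mu_X(R_{<k}>t\Lambda^k)\lesssim t^{-\gamma}q^k.
\end{equation}
Thus $\mu_X(R>\Lambda^k)\le\pi_k+\mu_X(R_{<k}>\Lambda^k)\lesssim q^k$. Conversely, $R\gtrsim\Lambda^k$ whenever the excursion meets $X_k$. This proves $\mu_X(R>t)\approx t^{-\beta}$.

Next we claim that
\begin{equation}\label{eq-Rinf}
\Lambda^{-k}R(\omega_kx)\to R_\infty(x):=\sum_{j\ge0}\tau_\infty(F^j_\infty x)<\infty\quad\text{in measure on }(0,1).
\end{equation}
By~\eqref{eq-star}, an excursion started uniformly in $X_k$ makes on average $O(1+i)$ visits to $X_{k-i}$. So the expected contribution to $\Lambda^{-k}R$ from outside $X_{k-i}$ is $O((1+i)\Lambda^{-i})$. The probability of meeting $X_{k+i}$ is $O(\lambda_1^i)$, and the probability of lying in $X_{k-i}$ after step $j$ is $O(2^{-j}\lambda_1^{-i})$. The same bounds hold for $F_\infty$. The first $j$ terms of the sum converge almost everywhere, and the claim follows.

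Let $R^{(k)}$ be the value of $R$ at the first entrance point of the excursion to $X_k$, and $0$ if there is none. Then $0\le R-R^{(k)}\le R_{<k}$. Let $g$ be a Lipschitz function with compact support in $(0,\infty)$. For fixed $i$, Lemma~\ref{lem-entr} and~\eqref{eq-Rinf} give
\[
c^k\int g(\Lambda^{-k}R^{(k-i)})\,d\mu_X\to\pi_\infty c^i\int_0^1g(\Lambda^{-i}R_\infty)\rho_\infty\,dx.
\]
For each $\eps>0$, the tail bound and~\eqref{eq-shallow} give
\[
c^k\int\big|g(\Lambda^{-k}R)-g(\Lambda^{-k}R^{(k-i)})\big|\,d\mu_X\lesssim\eps+\eps^{-\gamma}\Lambda^{-(\gamma-\beta)i}.
\]
So $c^k\int g(\Lambda^{-k}R)\,d\mu_X$ is a Cauchy sequence, and (H1) holds. We put $\cM(t)=t^\beta\Pi(t,\infty)$.

\subsection{Completing the proof of Theorem~\ref{thm-tower}}

It remains to show that $\cM$ is not constant. We prove that $\Pi$ has no locally bounded density.

Let $n=(k-1)P+r$, which is a gate index. Consider the itinerary
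\[
Y_{kP},\ Y_{n+2},\ Y_{n+1},\ (x_{N-1},x_{N-2}),\ Y_{n-2},\ Y_{n-3},\ \dots,\ Y_{(k-1)P}.
\]
Along it, an interval in $Y_{kP}$ is mapped onto $Y_{(k-1)P}$. By~\eqref{eq-zeta}, on each element $Y_i$ used, $|F'|$ is at most a constant times the ratio of the next right endpoint to the present one. On $(x_{N-1},x_{N-2})$ the same holds with an extra factor $L$, by~\eqref{eq-transp}. So the derivative of the composition is at most $C_0L\,\omega_{k-1}/\omega_k$, where $C_0$ \emph{does not depend on $N$}.

Fix $i$ and let $k$ be large. Repeating the itinerary $i$ times leads from $Y_{kP}$ onto $Y_{(k-i)P}$ in a total time $t_{k,i}\approx\Lambda^k$, with constants independent of $i$. Choose a large constant $C_1$, also independent of $i$. By~\eqref{eq-Rinf}, the set of points of $Y_{(k-i)P}$ with $R\le C_1\Lambda^{k-i}$ has length at least $\omega_{k-i}/2$. Its pullback $E\subset Y_{kP}$ along the itinerary has length at least $\omega_k(C_0L)^{-i}/2$.

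By~\eqref{eq-shallow}, the branches of the first entrance to $X_{k-i}$ that take time at most $C_1\Lambda^{k-i}$ have total measure at least $\pi_{k-i}/2$. By Lemma~\ref{lem-dist}, a proportion $\gtrsim\lambda^i(C_0L)^{-i}$ of each of them lands in $E$. Since $\lambda\ge2^{-P}q$, we obtain
\[
\mu_X\big(t_{k,i}\le R\le t_{k,i}+2C_1\Lambda^{k-i}\big)\gtrsim q^k(2^PC_0L)^{-i}.
\]
Let $k\to\infty$ along a subsequence. For every large $i$ we find a closed interval of length $2C_1\Lambda^{-i}$, in a fixed compact subset of $(0,\infty)$, whose $\Pi$-measure is $\gtrsim(2^PC_0L)^{-i}$. For $N$ large we have $\Lambda\ge N>2^PC_0L$. So $\Pi$ has no locally bounded density, and Theorem~\ref{thm-tower} is proved.\qed

\section{Verification of (H2) and proof of Theorems~\ref{thm-main} and~\ref{thm-inf}}

An \emph{$n$-block} is an orbit segment of one of two kinds: $(f^jx)_{1\le j\le S_n}$ with $|x|$ in the domain of $G_n$, or $(f^jx)_{1\le j\le T_n}$ with $|x|$ in the domain of $H_n$. Each $(n+1)$-block is a concatenation of $n$-blocks. For $x\in X_k$, the segment $(f^jx)_{1\le j\le\tau(x)}$ is a concatenation of $kP$-blocks.

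\begin{lemma}\label{lem-nu}
There is an invariant probability $\nu$ on the $\omega$-limit set of $0$ such that, for each H\"older $v$, the averages of $v$ over $n$-blocks converge to $\int v\,d\nu$ uniformly and exponentially fast.
\end{lemma}

\begin{proof}
Let $\Omega_n=[-2z_n,2z_n]$. Consider the inverse branches of iterates of $f:\R\to\R$ that send the last point of an $n$-block to any one of its points. For $n=0$ they are defined on $\Omega_0$. By the formulas in the proof of Lemma~\ref{lem-step}, each such branch for $n+1$ is defined on all of $\Omega_n$, and maps it into the image of $\Omega_n$ under a branch for $n$.

Let $\varpi_n$ be the largest length of an image of $\Omega_n$ under a branch for $n$. Then $\varpi_{n+1}\le\varpi_n$. At a step $\sA$ the ratio $z_{n+1}/z_n$ is small, and the Koebe principle gives $\varpi_{n+1}\le\varpi_n/2$. Hence the averages of $v$ over two $n$-blocks of the same kind are exponentially close.

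The smallest intervals containing all averages over $kP$-blocks are nested. Each $(k+1)P$-block spends a proportion of its time, bounded below, in each kind of $kP$-block. So the lengths of these intervals contract by a fixed factor, up to an exponentially small error. They therefore shrink exponentially to a point. Applying this to the blocks of the critical orbit, we see that the measures $S_n^{-1}\sum_{j=1}^{S_n}\delta_{f^j(0)}$ converge to the required $\nu$.
\end{proof}

The map $(x,j)\mapsto f^{j+1}(x)$ semiconjugates $f_\Delta$ to $f$, since $f$ is even. Let $\mu$ be the image of $\mu_\Delta$, normalised if $\beta>1$. It is invariant, conservative, ergodic and absolutely continuous. It dominates a multiple of $f_*\mu_X$, and hence of $f^2_*\mu_X$. As $f^2(X)=(1-a,1)$, it is equivalent to Lebesgue measure on $[1-a,1]$. So almost every orbit is dense in this interval. A non-repelling periodic orbit of a map with negative Schwarzian derivative attracts an interval~\cite[Chapter II]{MS}, so all periodic orbits are repelling.

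Let $B=\{\frac14\le|x|\le\frac12\}$. By the proof of Lemma~\ref{lem-init}, the $0$-blocks avoid a neighbourhood of $B$. Hence $\nu(B)=0<\mu(B)$. Moreover, only the last step of an excursion can visit $B$, so $\mu(B)\le S$. By ergodicity and conservativity, $\mu$ is $\sigma$-finite.

The image under $f$ of an absolutely continuous initial law lifts to a probability that is absolutely continuous with respect to $\mu_\Delta$. So Theorem~\ref{thm-abs} applies to all such laws.

\begin{proof}[Proof of Theorem~\ref{thm-inf}]
Take $a$ from Theorem~\ref{thm-tower}. Since $\beta<1$, the measure $\mu$ is infinite. The limit law is Theorem~\ref{thm-abs}~ii), and $Z$ is not stable because $\cM$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $a$ from Theorem~\ref{thm-tower}. We may assume that $\int v\,d\mu=0$, so that $\kappa=\kappa(v)=\int v\,d\nu$. Let $g$ be the lift of $v$ to $\Delta$.

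If $\psi$ is an inverse branch of $\Phi$ and $1\le j\le R\circ\psi$, then $f^j\circ\psi$ is an inverse branch that extends to the interval $\hat X$ from the proof of Lemma~\ref{lem-dist}. By the Koebe principle these maps are uniformly Lipschitz on $X$. This gives the H\"older bound in (H2). By Lemma~\ref{lem-nu}, there is $\eps\in(0,1)$ with
\[
|g_X-\kappa R|\lesssim1+\sum_{k\ge0}\Lambda^{(1-\eps)k}V_k.
\]
By~\eqref{eq-V}, the right side lies in $L^\gamma$ whenever $1\le\gamma<\beta/(1-\eps)$. So (H2) holds.

Let $Z$ be the semistable process with L\'evy measure $\Pi/\bar R$. It is not stable. Theorem~\ref{thm-abs}~i) gives $c^{-k/\beta}v_n\to^d\kappa Z(t)$ whenever $n/c^k\to t>0$. Along the same sequences, $c^{-k/\beta}Z(n)=^dZ(n/c^k)\to^dZ(t)$. Every sequence of integers tending to infinity has a subsequence of this type with $t\in[1,c]$. This proves i).

If $\kappa\ne0$ and some normalisation of $v_n$ had a nondegenerate limit, then all the laws of $Z(t)$ would be of one type, by the convergence of types theorem. Then $Z$ would be stable. This proves ii).

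Young's theorem~\cite{Y99} says that an aperiodic tower with tails $O(n^{-\beta})$, $\beta>1$, is mixing, with correlations $O(n^{1-\beta})$ for H\"older against bounded observables. Our tower is aperiodic since $R$ takes the value $1$. This gives mixing, the first assertion of iii), and $\mathrm{Var}_\mu(v_n)\lesssim n^{3-\beta}$.

For the lower bound, let $k$ be minimal such that $\tau\ge2n$ on $X_k$. Then $\Lambda^k\approx n$. The points of the tower whose next $n$ iterates all belong to a single $F$-step starting in $X_k$ have measure $\gtrsim n\pi_k\approx n^{1-\beta}$. For each fixed $n'$ and all large $n$, such an orbit segment is a concatenation of $n'$-blocks, apart from two end pieces of bounded length. By Lemma~\ref{lem-nu}, $|v_n|\ge n|\kappa|/2$ on this set for $n$ large. Hence $\mathrm{Var}_\mu(v_n)\gtrsim n^{3-\beta}$.
\end{proof}

\end{document}
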